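# Two-contraction theory: explicit Lyapunov functions and a smooth closing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system is 2-contractive if it shrinks areas exponentially. The classical proof that the bounded solutions of such an ODE converge argues by contradiction and uses Pugh's closing lemma. We show that the system is in fact gradient-like. There are a function $V$ and an explicit bounded skew-symmetric matrix field $J$ such that $\nabla V=-(I+J)f$, and so $\dot V=-|f|^2$. This gives dimension-free estimates of robustness and of the time needed to find an equilibrium. The construction extends to semiflows in Banach spaces, where the closing-lemma argument is unavailable. There it yields convergence of every solution and a necessary and sufficient criterion for 2-contraction.

For 2-contractive maps, which may be chaotic, we derive a closing theorem from contraction. In every dimension and every finite smoothness class $C^\nu$, $\nu\ge2$, almost every such embedding of a ball has periodic points accumulating on the support of every invariant measure. Among the examples, Leonov's dimension formula for the Rössler system is proved on an explicit set of parameters that includes the classical ones.

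## Lead paragraph

**A system that shrinks all distances has a Lyapunov function, and much of contraction theory follows from this. Systems that only shrink areas may have many equilibria. Their solutions are known to converge, but the known proof gives no Lyapunov function and no rate, and it is confined to finite dimensions. This paper constructs the missing function by a formula, for ordinary, delay and partial differential equations alike. With periodic forcing, shrinking of areas no longer excludes chaos. We show that it still has a strong consequence: typically, periodic motions pass arbitrarily close to every statistically recurrent state.**

## I. Introduction

Matveev and Pogromsky [1] characterized uniform $d$-contraction through Lyapunov exponents and through Riemannian metrics, and obtained Lyapunov functions defined on sets. They also asked what contraction properties reveal about the dynamics. The principal known answer concerns $d=2$. By theorems of Smith [2] and of Li and Muldowney [3], the bounded solutions of a 2-contractive ODE on a simply connected region converge to equilibria. This fact underlies most applications of $k$-contraction [4, 5].

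The proof has two steps. Area contraction excludes closed orbits, for the system and for all $C^1$-close systems. Pugh's closing lemma [6] then excludes all other recurrence. The argument is not quantitative. Its first step extends to infinite dimensions [7], but the second relies on a closing lemma that is not available there. For this reason Anikushin and Romanov [8], who verify area contraction for delay equations, obtain absence of closed invariant contours and state global stability as an expectation.

We prove three theorems, which to our knowledge are new.

1. A 2-contractive ODE is a gradient system up to an explicit skew-symmetric term (Theorem III.1).
2. For smooth semiflows in Banach spaces, 2-contraction implies that a $C^1$ Lyapunov function exists and that every solution converges. A converse also holds (Theorem IV.1). This settles the convergence question above without a closing lemma.
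3. For almost every 2-contractive $C^\nu$ embedding of a ball, the closure of the periodic points contains the support of every invariant measure (Theorem V.1).

The third result is related to Smale's tenth problem, the closing problem in $C^\nu$ with $\nu\ge2$ [9]. Katok [10] obtained its conclusion for measures without zero Lyapunov exponents. Crovisier and Pujals [11] obtained it for all measures of dissipative disk diffeomorphisms whose stable manifolds separate the disk. We assume neither dimension two nor separation. In exchange, our statement holds for almost every map rather than for every map.

Several ideas are borrowed. Transporting a spanning surface by the flow goes back to [2, 3], and the identity behind the first two theorems is Cartan's homotopy formula. Gradient representations of systems *already known* to have a Lyapunov function are studied in [12]. The step from a connected limit set to a single limit point is of the type found in [13]. The last step of the third proof adapts an argument for interval maps [14] in the spirit of [11]. Using many independent local perturbations to overcome a union bound follows Tsujii [15], and the covering lemma is that of Douady and Oesterlé [16].

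**Paper outline.** Section II explains the idea on a linear system. Sections III–V state the results. Section VI develops the tools for maps, and Sec. VII contains the proofs of the theorems. Examples are given in Sec. VIII. Two auxiliary lemmas are proved in the Appendix.

We use the following notation:

- $\varphi^t$ is the flow or semiflow, $x_t:=\varphi^t(x)$, and $X_t(x):=D\varphi^t(x)$;
- $\sigma_1\ge\sigma_2\ge\dots$ are singular values, and $\omega_{k+s}:=\sigma_1\cdots\sigma_k\sigma_{k+1}^s$ for $0\le s<1$;
- $|p\wedge q|$ is the area of the parallelogram spanned by $p$ and $q$;
- a *continuum* is a compact connected set with more than one point.

## II. Some motivation issues

Let $\dot x=Ax$ shrink areas exponentially. The matrix $A$ may have an unstable eigenvalue, so $\int_0^\infty e^{A^\top t}Se^{At}dt$ diverges for a general matrix $S$. For skew-symmetric $S$ the integral converges, because a skew form sees only areas. Take $S=A-A^\top$ and call the integral $J$. Then $A^\top J+JA=-(A-A^\top)$, which says that $(I+J)A$ is symmetric. Hence $(I+J)Ax=-\nabla V(x)$ for a quadratic $V$, and $\dot V=-|Ax|^2$.

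The same formula works for nonlinear systems. Integrating the vorticity of the field along the flow produces exactly the correction that makes the field conservative.

No such statement can hold in discrete time, since area-contracting maps can have horseshoes. For maps, the natural question is whether the recurrent dynamics is approximated by periodic orbits.

## III. Two-contractive ODEs are gradient-like

Consider
$$\dot x=f(x),\qquad f\in C^1(\mathbb R^n,\mathbb R^n).\tag{1}$$

**Assumption III.1.** The set $\mathbb X\subset\mathbb R^n$ is either open and simply connected, or closed and convex with nonempty interior. Solutions starting in $\mathbb X$ exist and stay in $\mathbb X$ for all $t\ge0$. There are $\Lambda,\kappa,\lambda>0$ such that
$$\|Df(x)\|\le\Lambda,\qquad \omega_2(X_t(x))\le\kappa e^{-\lambda t}\qquad(x\in\mathbb X,\ t\ge0).\tag{2}$$

For compact $\mathbb X$, the second inequality is equivalent to uniform 2-contractivity in the sense of [1], by Lemma IV.1 and Theorem IV.1 of that paper.

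**Theorem III.1.** *Let Assumption III.1 hold. The integral*
$$J(x):=\int_0^\infty X_t(x)^\top\big[Df(x_t)-Df(x_t)^\top\big]X_t(x)\,dt\tag{3}$$
*defines a continuous skew-symmetric matrix field with $\|J\|\le2\Lambda\kappa/\lambda$. There is $V\in C^1(\mathbb X)$ such that*
$$\nabla V=-(I+J)f.\tag{4}$$
*In particular,*
$$\dot V=-|f|^2,\qquad |f|\le|\nabla V|\le\Gamma|f|,\qquad \Gamma:=\sqrt{1+(2\Lambda\kappa/\lambda)^2}.$$

The proof is given in Sec. VII A.

**Corollary III.1.** *Let Assumption III.1 hold with $\mathbb X$ convex and compact. Put $R:=\operatorname{diam}\mathbb X\cdot\max_{\mathbb X}|f|$.*

i) *Every solution of $\dot x=f(x)+w(t)$ that stays in $\mathbb X$ satisfies*
$$\int_0^T|f(x(t))|^2dt\le\Gamma^2\int_0^T|w(t)|^2dt+2\Gamma R.$$

ii) *Let $h=1/(\Gamma\Lambda)$. If the iterates $x^{k+1}=x^k+hf(x^k)$ stay in $\mathbb X$, then*
$$\sum_{k\ge0}|f(x^k)|^2\le2\Gamma^2\Lambda R.$$
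*Thus a point with $|f|\le\varepsilon$ is reached within $2\Gamma^2\Lambda R/\varepsilon^2$ steps.*

*Proof.* The oscillation of $V$ on $\mathbb X$ is at most $\Gamma R$. In i), integrate
$$\dot V\le-|f|^2+\Gamma|f||w|\le-\tfrac12|f|^2+\tfrac12\Gamma^2|w|^2.$$
In ii), let $y=x+sf(x)$. Since $J(y)$ is skew-symmetric,
$$\langle(I+J(y))f(y),f(x)\rangle\ge|f(x)|^2-\Gamma|f(y)-f(x)|\,|f(x)|\ge(1-\Gamma\Lambda s)|f(x)|^2.$$
Integration over $s\in[0,h]$ gives $V(x^{k+1})\le V(x^k)-\frac h2|f(x^k)|^2$. ∎

The constants do not depend explicitly on $n$. The rate in ii) is the usual one for gradient descent on a nonconvex function.

## IV. Characterization of 2-contraction for semiflows in Banach spaces

Let $E$ be a separable Banach space. Define
$$|p\wedge q|:=\sup\{|\ell_1(p)\ell_2(q)-\ell_1(q)\ell_2(p)|:\ \ell_i\in E^*,\ \|\ell_i\|\le1\},$$
and, for a bounded operator $M$,
$$\omega_2(M):=\sup_{p\wedge q\neq0}\frac{|Mp\wedge Mq|}{|p\wedge q|}.$$
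In a Hilbert space these are the usual area and $\sigma_1\sigma_2$. By the Hahn–Banach theorem,
$$|p|\operatorname{dist}(q,\mathbb Rp)\le|p\wedge q|\le2|p|\operatorname{dist}(q,\mathbb Rp).\tag{5}$$
It follows that a bounded skew form $\Omega$ satisfies $|\Omega(p,q)|\le\|\Omega\|\,|p\wedge q|$. The function $\omega_2$ is submultiplicative. It is also continuous in the operator norm, since by (5) the supremum may be taken over pairs with $|p|=1$, $|q|\le2$ and $|p\wedge q|\ge1$.

**Assumption IV.1.** $\varphi$ is a continuous semiflow on an open simply connected set $O\subset E$. For some $\tau\ge0$, both $\varphi$ and $\partial_t\varphi$ are $C^1$ on $(\tau,\infty)\times O$.

**Assumption IV.2.** There is a compact set $\mathcal A\subset O$ with $\varphi^t(\mathcal A)=\mathcal A$ that attracts every compact subset of $O$.

Invertibility is not assumed. The smoothness requirement holds for retarded equations with a $C^1$ right-hand side, with $\tau$ equal to twice the delay. It also holds for semilinear parabolic equations with a $C^2$ nonlinearity [17].

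Fix an injective bounded linear map $L$ from $E$ into a Hilbert space; one exists because $E$ is separable. Call an equilibrium $e$ *area-contracting* if $\omega_2(X_t(e))<1$ for some $t>\tau$. For an ODE this means that the two largest real parts of the eigenvalues of $Df(e)$ have a negative sum.

**Theorem IV.1.** *Under Assumptions IV.1 and IV.2, the following statements are equivalent.*

i) *The semiflow is 2-contractive: $\max_{x\in\mathcal A}\omega_2(X_T(x))<1$ for some $T>\tau$.*

ii) *All equilibria are area-contracting, and there are $V\in C^1(O)$ and $T>\tau$ such that*
$$\frac d{dt}V(x_t)=-|L\dot x_{t+2T}|^2\qquad(x\in O,\ t>\tau).\tag{6}$$

iii) *All equilibria are area-contracting, and every solution converges to an equilibrium.*

The proof is given in Sec. VII B. The equilibria need not be isolated. If the equilibrium is unique, then i) implies that it attracts every solution.

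## V. Periodic orbits of 2-contractive maps

Let $U\subset\mathbb R^n$, $n\ge2$, be a closed ball, and let $2\le\nu<\infty$ be an integer. Denote by $\mathcal D^\nu$ the set of $C^\nu$ embeddings $f:U\to\operatorname{int}U$ such that $\max_U\omega_2(Df^k)<1$ for some $k$. This set is open in $C^\nu(U,\mathbb R^n)$. It contains the period maps of smooth periodically forced 2-contractive systems for which $U$ is a trapping region.

To define "almost every", fix a smooth function $\psi$ that equals $1$ for $|x|\le n$ and vanishes for $|x|\ge2n$. For $f_0\in\mathcal D^\nu$ and $\eta>0$, put
$$f(x)=f_0(x)+\eta\sum_{N\ge1}2^{-(\nu+1)N}\sum_{c\in2^{-N}\mathbb Z^n}s_{N,c}\,\psi\big(2^N(x-c)\big).\tag{7}$$
The vectors $s_{N,c}$ are independent and uniformly distributed in $[-\frac12,\frac12]^n$. The series converges in $C^\nu$, and $\|f-f_0\|_{C^\nu}\le C\eta$. This notion of typicality is in the spirit of prevalence [18].

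**Theorem V.1.** *Let $f_0\in\mathcal D^\nu$ and let $\eta$ be small enough. With probability one, the support of every invariant probability measure of the map (7) lies in the closure of its set of periodic points.*

The proof is given in Sec. VII C, after the preparations of Sec. VI.

In particular, maps with this property are dense in $\mathcal D^\nu$. If such a map has finitely many periodic orbits, they carry all of its invariant measures.

**Remark V.1.** The theorem concerns supports of invariant measures, not all nonwandering points. We do not claim it for every $f\in\mathcal D^\nu$, or for $\nu=\infty$.

## VI. Stable disks and continua in the attractor

Fix a small $C^\nu$-ball $\mathcal N\subset\mathcal D^\nu$ around $f_0$. Choose $\eta$ so that all maps (7) lie in $\mathcal N$, including those with some terms omitted. There is $\chi>0$ such that the two largest Lyapunov exponents of any ergodic measure of any $f\in\mathcal N$ satisfy $\lambda_1+\lambda_2\le-3\chi$.

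For $f\in\mathcal N$, let $\mathcal A:=\bigcap_m f^m(U)$. Call an ergodic measure *neutral* if it is nonatomic and $\lambda_1=0$.

### A. Two auxiliary lemmas

Both lemmas are proved in the Appendix.

**Lemma VI.1.** *Let $f\in\mathcal N$, let $\mu$ be neutral, and let $\varepsilon>0$ be small. For $\mu$-almost every $a$ there are a compact $C^1$ disk $W(a)$ of dimension $n-1$ centered at $a$, a unit vector $e$ and a constant $K$ with the following properties.*

a) *$|f^jz-f^ja|\le e^{-\chi j}$ for $z\in W(a)$ and $j\ge0$.*

b) *If $y,y'$ lie within $K^{-1}e^{-3\varepsilon m}$ of a point $z\in W(a)$, then*
$$|f^jy-f^jy'|\le Ke^{2\varepsilon j}|y-y'|\qquad(j\le m).$$
*If moreover $y-y'$ is parallel to $e$, then $|f^jy-f^jy'|\ge K^{-1}e^{-4\varepsilon j}|y-y'|$.*

c) *For $j\ge1$, the disk $W(a)$ is disjoint from $f^j(W(a))$ and from $W(f^ja)$.*

d) *On compact sets of measure arbitrarily close to one, $W(a)$ depends continuously on $a$ in the $C^1$ topology.*

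**Lemma VI.2.** *For every integer $M\ge1$ there are integers $M'$ and $C_1$ with the following property. For all large $N$ and all $g\in\mathcal N$, the set $g^{C_1N}(U)$ is covered by finitely many balls whose radii satisfy*
$$\sum_ir_i^2\le2^{-MN},\qquad r_i\ge2^{-M'N}.$$

### B. Typical stable disks meet the attractor in no continuum

**Proposition VI.1.** *There is $\varepsilon>0$ such that, with probability one, the following holds for the map (7). For every neutral measure $\mu$ and $\mu$-almost every $a$, the set $W(a)\cap\mathcal A$ contains no continuum.*

*Proof.* **Step 0: constants.** Put $M:=n(\nu+2)+6$, and take $M'$, $C_1$ from Lemma VI.2. For large $N$, put
$$\rho:=2^{-N},\qquad r:=\rho^{M'},\qquad \eta_N:=\eta\rho^{\nu+1},\qquad B:=nM',\qquad m:=C_2N.$$
Here the integer $C_2\ge C_1$ is chosen so that $e^{-\chi m}\le r/2$. Choose $\varepsilon$, independent of $N$, so that $e^{4\varepsilon(m+1)}\le\rho^{-1/4}$. Below, constants $C$ do not depend on $N$.

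**Step 1: exceptional events.** Let $\mathcal J$ be a set of $B$ nodes of $2^{-N}\mathbb Z^n\cap U$, and let $p\in(r/n)\mathbb Z^n\cap U$. Let $g$ be the map (7) with the $B$ terms indexed by $(N,c)$, $c\in\mathcal J$, removed. Let $D_c$ be the closed ball of radius $\sqrt\rho$ about $g(c)$; it lies in $U$ for large $N$.

The event $\mathcal E_N(\mathcal J,p)$ is that the following two conditions hold for every $c\in\mathcal J$.

**(E1)** The map $g^m$ is $\rho^{-1}$-Lipschitz on $D_c$. For some unit vector $e$, we have $|g^my-g^my'|\ge\rho|y-y'|$ whenever $y,y'\in D_c$ and $y-y'$ is parallel to $e$.

**(E2)** The set
$$\big\{y\in g^m(U)+\eta_Ns_{N,c}:\ |y-g(c)|\le\tfrac12\sqrt\rho,\ \ |g^my-p|\le r\big\}$$
contains a continuum of diameter at least $\rho^2$.

This event is a closed subset of the parameter cube, hence measurable.

Condition on all parameters except $s_{N,c}$, $c\in\mathcal J$. This fixes $g$, and we may assume (E1). Since $g^m(U)\subset g^{C_1N}(U)$, Lemma VI.2 covers $g^m(U)$ by balls with centers $y_i$ and radii $r_i\ge r$ such that $\sum r_i^2\le\rho^M$. Put
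$$T_i:=\{y\in D_c:\ |g^my-p|\le2r_i/\rho\}.$$
By (E1), each line parallel to $e$ meets $T_i$ in a set of diameter at most $4r_i/\rho^2$. Hence $\operatorname{vol}T_i\le Cr_i/\rho^2$.

Suppose that the $i$th ball, translated by $\eta_Ns_{N,c}$, meets the continuum in (E2). Then the Lipschitz bound in (E1) gives $y_i+\eta_Ns_{N,c}\in T_i$. The diameters of balls that cover a continuum sum to at least its diameter. So (E2) implies
$$Y_c:=\sum_i2r_i\,\mathbf 1\{y_i+\eta_Ns_{N,c}\in T_i\}\ge\rho^2.$$
On the other hand,
$$\mathbb E\,Y_c\le C\eta_N^{-n}\rho^{-2}\sum_ir_i^2\le C\rho^{M-2-n(\nu+1)}=C\rho^{n+4}.$$
By Markov's inequality, (E2) has conditional probability at most $C\rho^{n+2}$. For different $c\in\mathcal J$ these events are conditionally independent.

There are at most $(C\rho^{-n})^B$ choices of $\mathcal J$ and $C\rho^{-nM'}$ choices of $p$. The probability that some $\mathcal E_N(\mathcal J,p)$ occurs is therefore at most
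$$C\rho^{2B-nM'}=C\rho^{nM'}.$$
This is summable in $N$. By the Borel–Cantelli lemma, almost surely no such event occurs for large $N$.

**Step 2: a continuum forces these events.** Let $a$ be a point as in Lemma VI.1, and suppose that $Z\subset W(a)\cap\mathcal A$ is a continuum. We show that some $\mathcal E_N(\mathcal J,p)$ occurs for every large $N$. Let $Z_\rho$ be the closed $2\sqrt\rho$-neighborhood of $Z$.

By a) and b), for $j\le m+1$ the set $f^j(Z_\rho)$ lies in a ball about $f^ja$ of radius $e^{-\chi j}+2K\rho^{1/4}$. Enlarge these balls by $2\sqrt\rho$. If $j_0$ is large and then $N$ is large, the enlarged balls with $j_0\le j\le m+1$ have total diameter less than $\frac12\operatorname{diam}Z$. For $1\le j<j_0$, the set $f^j(Z)$ is at a positive distance from $Z$ by c).

Project $Z$ onto a line on which its image has length $\operatorname{diam}Z$. The enlarged balls cover less than half of this image. Hence there are points $z_1,\dots,z_B\in Z$, at mutual distances at least $\operatorname{diam}Z/(2B)$, such that
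$$\operatorname{dist}\big(z_b,f^j(Z_\rho)\big)>2\sqrt\rho\qquad(1\le b\le B,\ 1\le j\le m+1).\tag{8}$$

Let $c_b$ be a node nearest to $f^{-1}z_b$, and put $\mathcal J:=\{c_1,\dots,c_B\}$. Let $S_b$ be the support of the term $(N,c_b)$ in (7). For large $N$ the sets $S_b$ are pairwise disjoint, and $f(S_b)$ lies within $C\rho$ of $z_b$. Put $S:=\bigcup_bS_b$. Then $f(S)\subset Z_\rho$, and (8) gives
$$f^j(Z_\rho)\cap S=\varnothing\qquad(0\le j\le m).\tag{9}$$
Since $f=g$ outside $S$, we obtain $g^m=f^m$ on $Z_\rho$. The ball $D_{c_b}$ lies within $2\sqrt\rho$ of $z_b$, so b) gives (E1).

Choose a lattice point $p$ within $r/2$ of $f^ma$. By a), $|g^my-p|\le r$ for all $y\in Z$. By the boundary bumping theorem for continua, $Z$ contains a continuum $Z_b$ of diameter at least $\rho^2$ that lies within $\rho^2$ of $z_b$.

Let $y\in Z_b$. Since $y\in\mathcal A$, all of its backward iterates exist. The point $f^{-1}y$ lies in the part of $S_b$ where the bump equals $1$, so
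$$y=g(f^{-1}y)+\eta_Ns_{N,c_b}.$$
None of the points $f^{-i}y$, $2\le i\le m$, lies in $S$. Otherwise $f^{-i+1}y\in Z_\rho$, and its $(i-2)$th iterate $f^{-1}y$ would lie in $S$, contrary to (9). Therefore
$$y=g^m(f^{-m}y)+\eta_Ns_{N,c_b}.$$
Also $|y-g(c_b)|\le C\rho$. Thus $Z_b$ is a continuum as in (E2), and $\mathcal E_N(\mathcal J,p)$ occurs.

The events of Step 1 involve neither $\mu$ nor $a$. One null set of parameters therefore serves all neutral measures. ∎

### C. A closing criterion

**Proposition VI.2.** *Let $f\in\mathcal N$ and let $\mu$ be neutral. Suppose that $W(a)\cap\mathcal A$ contains no continuum for $\mu$-almost every $a$. Then $\operatorname{supp}\mu$ lies in the closure of the periodic points.*

*Proof.* Suppose that an open set $G$ with $\mu(G)>0$ contains no periodic point. Choose a compact set $P\subset G$ of positive measure on which Lemma VI.1 and the hypothesis hold, with $W(\cdot)$ continuous. Choose $a\in\operatorname{supp}(\mu|_P)$.

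**Step 1: a box and a global coordinate.** Introduce continuous coordinates $(h,v)\in\mathbb R\times\mathbb R^{n-1}$ centered at $a$ as follows. The coordinate $v$ is the projection onto the tangent plane of $W(a)$. The coordinate $h$ is the normal coordinate, shifted so that $W(a)$ is given by $h=0$ over a small closed ball $D_0$. Let $\pi(y)$ be the point of $D_0$ nearest to $v(y)$.

A compact metric space without continua is totally disconnected and has a base of clopen sets. So there is an open set $D$ with $0\in D\subset D_0$ such that $\{0\}\times\partial D$ misses $\mathcal A$. By compactness, there are $w>0$ and $m$ such that $[-w,w]\times\partial D$ misses $f^m(U)$. We may assume that $[-w,w]\times D_0\subset G\cap U$.

Define $\vartheta:f^m(U)\to\mathbb R/2w\mathbb Z$ by $\vartheta=h$ on the box $[-w,w]\times D$, and $\vartheta=w$ elsewhere. It is continuous by the choice of $m$. Since $f^m(U)$ is homeomorphic to a ball, $\vartheta$ lifts to a continuous function $H:f^m(U)\to\mathbb R$ with $H=h$ near $a$. By construction,
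$$|H(y)|<w\ \Longrightarrow\ y\text{ lies in the box, and }h(y)=H(y),\ v(y)=\pi(y).\tag{10}$$

Let $P'$ be the part of $P$ in a small closed ball about $a$, so that $\mu(P')>0$. For $x\in P'$, the part $W_0(x)$ of $W(x)$ over $D_0$ is a graph $h=w_x(v)$ with $|w_x|<w$. It contains $x$, and $H(x)=h(x)$. Put
$$H_x:=H-w_x\circ\pi.$$
By (10), $H_x$ vanishes only on $W_0(x)$. By Lemma VI.1 c), for $k\ge m$ the function $H_x\circ f^k$ has no zero on the connected set $W_0(x)$. Denote its sign there by $s_k(x)$.

**Step 2: the sign does not depend on $x$.** Suppose that $s_k(x)=+$ and $s_k(x')=-$. For $(t,v)\in[0,1]\times D_0$, put $w_t:=(1-t)w_x+tw_{x'}$, $z:=(w_t(v),v)$, and
$$\Delta(t,v):=H(f^kz)-w_t(\pi(f^kz)).$$
Then $\Delta>0$ for $t=0$ and $\Delta<0$ for $t=1$. Consider the map
$$(t,v)\mapsto\big(t+\Delta(t,v),\ \pi(f^kz)\big),$$
with the first component truncated to $[0,1]$. By Brouwer's theorem it has a fixed point. There $0<t<1$, so $\Delta=0$ and $\pi(f^kz)=v$. By (10), $f^kz=z$. This is a periodic point in $G$, a contradiction. Hence $s_k(x)=s_k$ is independent of $x\in P'$.

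**Step 3: all returns move in the same direction.** Let $x$ and $x'=f^kx$ lie in $P'$, with $k\ge m$, and suppose that $s_k=+$. Then $x'$ lies above the graph of $w_x$. The two graphs are disjoint by Lemma VI.1 c), so $w_{x'}>w_x$ and $H_x>H_{x'}$. If $s_{jk}=+$, then
$$H_x(f^{(j+1)k}x)>H_{x'}(f^{jk}x')>0,$$
and so $s_{(j+1)k}=+$. Thus $s_{jk}=s_k$ for all $j\ge1$. The case $s_k=-$ is symmetric.

For any two return times $k,k'\ge m$ of points of $P'$ to $P'$, it follows that $s_k=s_{kk'}=s_{k'}$. So all these returns change $w_x(0)$ strictly, and in the same direction.

By Poincaré recurrence, some $x\in P'$ has returns $f^{k_i}x\in P'$ converging to $x$, with $k_0=0$ and $k_{i+1}-k_i\ge m$. The numbers $w_{f^{k_i}x}(0)$ are then strictly monotone and converge to their own first term. This is impossible. ∎

## VII. Proofs of Theorems III.1, IV.1 and V.1

### A. Proof of Theorem III.1

Put $A_t:=Df(x_t)$ and $S_t:=A_t-A_t^\top$. Since $S_t$ is skew-symmetric, (2) gives
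$$|\langle S_tX_tp,X_tq\rangle|\le2\Lambda\,|X_tp\wedge X_tq|\le2\Lambda\kappa e^{-\lambda t}|p\wedge q|.\tag{11}$$
So the integral (3) converges uniformly and obeys the stated bound. Let $J_t$ be the same integral taken over $[0,t]$.

We have $f(x_t)=X_tf(x)$ and $\dot X_t=A_tX_t$. Hence, for $v\in\mathbb R^n$,
$$\frac d{dt}\langle f(x_t),X_tv\rangle=\langle S_tX_tf(x),X_tv\rangle+2\langle f(x_t),A_tX_tv\rangle.$$
The last term is the derivative of $x\mapsto|f(x_t)|^2$ in the direction $v$. Integration in $t$ gives
$$X_t(x)^\top f(x_t)=(I+J_t(x))f(x)+\nabla\int_0^t|f(x_s)|^2ds.\tag{12}$$

Let $\gamma$ be a closed polygon in $\mathbb X$. It bounds a piecewise affine disk $\Delta$ in $\mathbb X$. The circulation of the left side of (12) along $\gamma$ equals the circulation of $f$ along $\varphi^t(\gamma)$. By Stokes' theorem on $\varphi^t(\Delta)$ and (11), its modulus is at most $2\Lambda\kappa e^{-\lambda t}\operatorname{area}\Delta$.

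The gradient in (12) has zero circulation. Letting $t\to\infty$, we find that the continuous field $(I+J)f$ has zero circulation along every closed polygon. It is therefore a gradient, which is (4). The remaining claims follow from $\langle Jf,f\rangle=0$. ∎

### B. Proof of Theorem IV.1

**i) ⇒ ii).** Put $F(y):=\partial_t\varphi^t(y)|_{t=T}$. Define a 1-form and a 2-form on $O$ by
$$\alpha_y(p):=\langle LF(y),LX_T(y)p\rangle,$$
$$\Omega_y(p,q):=\langle L\,DF(y)p,LX_T(y)q\rangle-\langle L\,DF(y)q,LX_T(y)p\rangle.$$
The form $\alpha$ equals $\langle LF,d(L\varphi^T)\rangle$, and both $LF$ and $L\varphi^T$ are $C^1$. So Stokes' formula $\oint\alpha=\iint\Omega$ holds on piecewise $C^1$ disks.

On some neighborhood of $\mathcal A$, the quantity $\omega_2(X_T)$ is bounded by a constant less than $1$. We may also assume that $\Omega$ and $X_s$, $T\le s\le2T$, are bounded there. The orbits of a compact set $\mathcal K\subset O$ eventually stay in this neighborhood. By submultiplicativity, there are $\lambda>0$ and $C_{\mathcal K}$ such that
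$$\|\Omega_{x_t}\|\le C_{\mathcal K},\qquad \omega_2(X_t(x))\le C_{\mathcal K}e^{-\lambda t}\qquad(x\in\mathcal K,\ t\ge T).\tag{13}$$
In particular, all equilibria are area-contracting.

For $v\in E$, write $v_t:=X_t(x)v$. For $t>\tau$ we have $\alpha_{x_t}(v_t)=\langle L\dot x_{t+T},Lv_{t+T}\rangle$. The derivatives of $\dot x_{t+T}$ and $v_{t+T}$ in $t$ are $DF(x_t)\dot x_t$ and $DF(x_t)v_t$. Therefore
$$\frac d{dt}\alpha_{x_t}(v_t)=\Omega_{x_t}(\dot x_t,v_t)+D_x\big(|L\dot x_{t+T}|^2\big)v.\tag{14}$$

Define
$$\theta_x(v):=\alpha_{x_T}(v_T)+\int_T^\infty\Omega_{x_t}(\dot x_t,v_t)\,dt.$$
The vectors $\dot x_t$ and $v_t$ are the images of $\dot x_T$ and $v_T$ under $X_{t-T}(x_T)$. By (13), the integral converges uniformly for $x$ in compact sets and $|v|\le1$. So $\theta$ is a continuous 1-form on $O$.

Let $\gamma$ be a closed polygon in $O$, bounding a piecewise affine disk $\Delta$. The last term in (14) is an exact form in $x$. Hence
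$$\oint_\gamma\theta=\lim_{t\to\infty}\oint_{\varphi^t(\gamma)}\alpha=\lim_{t\to\infty}\iint_{\varphi^t(\Delta)}\Omega=0,$$
where the last equality follows from (13). Thus $\theta=-dV$ for some $V\in C^1(O)$.

Evaluate $\theta$ at the point $x_t$, $t>\tau$, on the vector $\dot x_t$. The integrand vanishes, since both arguments of $\Omega$ coincide. The first term equals $|L\dot x_{t+2T}|^2$. This is (6).

**ii) ⇒ iii).** The $\omega$-limit set $Z$ of a solution is compact, connected and invariant. By (6), $V$ is constant on $Z$. Since $L$ is injective, (6) and invariance show that $Z$ consists of equilibria. Suppose that $Z$ is a continuum.

Fix $e\in Z$. Choose a time map $\Psi=\varphi^t$, $t>\tau$, such that $M:=D\Psi(e)$ has $\kappa:=\omega_2(M)<1$. Take $e_k\in Z\setminus\{e\}$ with $e_k\to e$, and put $u_k:=(e_k-e)/|e_k-e|$. Then $Mu_k-u_k\to0$, so
$$|u_k\wedge u_l|\le\kappa|u_k\wedge u_l|+o(1)\qquad(k,l\to\infty).$$
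By (5), after suitable changes of sign the vectors $u_k$ converge to a unit vector $v$ with $Mv=v$.

Choose $\ell\in E^*$ with $\|\ell\|=\ell(v)=1$, and put $Q(y):=|v\wedge y|$. This seminorm satisfies
$$Q(My)\le\kappa Q(y),\qquad |y|\le|\ell(y)|+Q(y).$$
Fix a small $\delta>0$. For $y,z$ in a small ball about $e$,
$$Q(\Psi y-\Psi z)\le\kappa Q(y-z)+\delta|y-z|.\tag{15}$$
For equilibria $y,z$ in this ball, (15) gives $Q(y-z)\le\delta'|\ell(y-z)|$, where $\delta':=\delta/(1-\kappa-\delta)$. So a small subcontinuum of $Z$ containing $e$ is a Lipschitz arc $s\mapsto e(s)$, parametrized by $s=\ell(e(s))$.

Let $e^*$ be an interior point of this arc. For $y$ near $e^*$, put
$$\varrho(y):=Q\big(y-e(\ell(y))\big)\ge|y-e(\ell(y))|.$$
Then $|\Psi y-y|\le C\varrho(y)$ with $C:=\|M\|+2$. By (15),
$$\varrho(\Psi y)\le(\kappa+\delta+C\delta')\,\varrho(y).$$
For small $\delta$, the factor is less than $1$. The iterates of any point close enough to $e^*$ therefore move a small total distance and converge to an equilibrium.

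Our solution passes arbitrarily close to $e^*$. Hence it converges, contrary to the assumption on $Z$.

**iii) ⇒ i).** Each $x\in\mathcal A$ converges to an area-contracting equilibrium, so $\omega_2(X_t(x))\to0$. Hence there is $t(x)>\tau$ such that $\omega_2(X_{t(x)})\le\frac12$ near $x$. Finitely many such neighborhoods cover $\mathcal A$.

Every long orbit segment in $\mathcal A$ splits into blocks of the corresponding lengths and one remainder. The remainder can be taken with length in a fixed compact subinterval of $(\tau,\infty)$. By submultiplicativity, $\max_{\mathcal A}\omega_2(X_t)\to0$. ∎

### C. Proof of Theorem V.1

Take $f$ for which the conclusion of Proposition VI.1 holds. By the ergodic decomposition, it suffices to consider an ergodic measure $\mu$.

- If $\mu$ has an atom, it is carried by a periodic orbit.
- If $\lambda_1\ne0$, then $\lambda_2<0$ and $\mu$ has no zero exponent. The embedding $f$ extends to a $C^2$ diffeomorphism of a sphere. By Katok's theorem [10], the support of an ergodic measure of a $C^2$ diffeomorphism without zero exponents lies in the closure of the periodic points.
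- Otherwise $\mu$ is neutral, and Propositions VI.1 and VI.2 apply. ∎

## VIII. Illustrative examples

### A. Networks with nonsymmetric weights

Consider $\dot x=-x+W\tanh x+u$ with a constant input $u$, and suppose that
$$\lambda:=2-\sigma_1(W)-\sigma_2(W)>0.$$
The two largest eigenvalues of the symmetric part of the Jacobian then sum to at most $-\lambda$. So (2) holds on every large ball with $\kappa=1$ and $\Lambda=1+\sigma_1(W)$. Conditions of this type appear in [5], and they allow several stable equilibria.

Hopfield's energy function requires symmetric weights. Theorem III.1 supplies an energy function without symmetry. The Euler step of Corollary III.1 has $h\le1$ and maps a large ball into itself, so the stated iteration bound applies. With a smooth periodic input, the period map belongs to $\mathcal D^\nu$.

### B. A parabolic equation with nonlinear feedback

In a separable Hilbert space, consider
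$$\dot u+Au=B\phi(Cu).$$
Here $A$ is self-adjoint with compact resolvent and eigenvalues $0<\mu_1\le\mu_2\le\dots$. The operators $B$ and $C$ are bounded, and $\phi$ is a bounded $C^2$ map between Euclidean spaces with bounded derivatives. Assumptions IV.1 and IV.2 are standard in this setting [17].

Put $\Lambda:=\sup\|B\,D\phi\,C\|$. The logarithmic growth rate of an area is the trace of the linearization on the corresponding plane. This trace is at most $2\Lambda-\mu_1-\mu_2$. By Theorem IV.1, *every solution converges to an equilibrium if $2\Lambda<\mu_1+\mu_2$.* No spectral gap is required, and the equilibrium need not be unique.

### C. The Rössler system

The last example goes beyond $d=2$ and is independent of the preceding theorems. Consider
$$\dot x=-y-z,\qquad \dot y=x,\qquad \dot z=-bz+a(y-y^2),\qquad a,b>0.\tag{16}$$
The origin is a saddle-focus with real eigenvalue $-\gamma$, where $\gamma^3-b\gamma^2+\gamma=a+b$. Leonov conjectured that the Lyapunov dimension of an attractor containing the origin is $3-b/\gamma$; see [19]. For $a=0.386$, $b=0.2$, the upper bound is supported numerically in [1]. Put
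$$c:=\frac{a+b}{\gamma^3},\qquad m:=\frac{3-b/\gamma}2,\qquad D:=c+2m-1,\qquad \varepsilon:=\frac{2c}{D^2},\qquad \beta:=\varepsilon^2+\frac{1-2m\varepsilon}D.$$

**Theorem VIII.1.** *Suppose that*
$$2m\varepsilon<1,\qquad 2m\beta-\varepsilon\ge\tfrac14\varepsilon D(\varepsilon^2+\beta).\tag{17}$$
*Then on every compact positively invariant set,*
$$\omega_d(X_t)\le Ce^{[(3-d)\gamma-b]t}\qquad(2\le d\le3,\ t\ge0).$$
*The rate is attained at the origin. Hence every compact invariant set containing the origin has Lyapunov dimension exactly $3-b/\gamma$.*

*Proof.* The variational equation is equivalent to $\dddot u+b\ddot u+\dot u+qu=0$, where $q=a+b-2ay$. Put $s=-\gamma t$ and $u=e^sv$, and let primes denote $d/ds$. Then
$$v'''+2mv''+Dv'=D\xi v,\qquad \xi:=\frac{q/\gamma^3-c}D.$$
Put $k:=D/(2c)$. The quantity $\xi+k\xi^2$ is a constant multiple of
$$q^2-(a+b)^2=-4a\,\frac d{dt}(z-bx).$$
Its integrals along orbits in a compact set are therefore uniformly bounded.

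Put $p:=v'$, $\zeta:=-(v''+2mv')/D$ and $\upsilon:=v-\zeta$. Then
$$\upsilon'=\xi v,\qquad \zeta'=p-\xi v,\qquad p'=-D\zeta-2mp.$$
With $\beta_0:=\beta-\varepsilon^2>0$, define
$$Y:=\big(\upsilon,\ \zeta+\varepsilon p,\ \sqrt{\beta_0}\,p\big),\qquad Z:=\big(\varepsilon p,\ 2\zeta+\varepsilon p,\ \sqrt{\beta_0}\,p\big).$$
Direct differentiation gives
$$\xi|Y|^2-\tfrac12(|Y|^2)'=\xi\langle Y,Z\rangle+\varepsilon D\zeta^2+\varepsilon^2D\zeta p+(2m\beta-\varepsilon)p^2.$$
Moreover,
$$k\xi^2|Y|^2+\xi\langle Y,Z\rangle\ge-\frac{|Z|^2}{4k}=-\frac{\varepsilon D}4\big[(2\zeta+\varepsilon p)^2+\beta p^2\big].$$
Add $k\xi^2|Y|^2$ to the identity and use this inequality. The terms in $\zeta^2$ and $\zeta p$ cancel, and the coefficient of $p^2$ is nonnegative by (17). Thus
$$\tfrac12(|Y|^2)'\le(\xi+k\xi^2)|Y|^2.$$
So $|Y|$ grows by at most a constant factor as $s$ increases. This means that $\|X_t^{-1}\|\le Ce^{\gamma t}$. Finally, $\det X_t=e^{-bt}$ and $\omega_d(X_t)=\det X_t\cdot\|X_t^{-1}\|^{3-d}$. ∎

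For $a=0.386$ and $b=0.2$ we have
$$\gamma\approx0.507055,\quad m\approx1.30278,\quad D\approx6.1006,\quad \varepsilon\approx0.24156,\quad \beta\approx0.11910.$$
The inequalities (17) read $0.629<1$ and $0.0688\ge0.0654$, so the theorem applies. It does not cover all $a,b>0$, and it does not decide whether the numerically observed attractor contains the origin.

## IX. Conclusions

For autonomous systems, shrinking of areas produces a Lyapunov function through an explicit formula. The convergence theorem of Smith, Li and Muldowney thereby becomes quantitative and extends to semiflows in Banach spaces. For maps, the same property typically prevents the attractor from containing continua inside the stable disks of neutral measures. This is enough to close orbits in every finite smoothness class $C^\nu$, $\nu\ge2$.

Two questions remain open: whether Theorem V.1 holds for every 2-contractive embedding, and whether it extends to all nonwandering points.

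## Appendix: Proofs of the auxiliary lemmas

**Proof of Lemma VI.1.** We use Lyapunov charts and the stable manifold theorem in the form that allows zero exponents [20, Sec. 2]. Equip $\mathbb R\times\mathbb R^{n-1}$ with the maximum of the norms of the two components. Since $\lambda_1=0$ and $\lambda_2\le-3\chi$, for almost every $a$ there are $K_0\ge1$ and affine charts $\Phi_j$, $j\ge0$, with
$$\Phi_j(0)=f^ja,\qquad \|D\Phi_j\|\le1,\qquad \|D\Phi_j^{-1}\|\le K_0e^{\varepsilon j}.$$
On the ball of radius $K_0^{-1}e^{-\varepsilon j}$, the map $\Phi_{j+1}^{-1}f\Phi_j$ differs from a linear map $\operatorname{diag}(\alpha_j,A_j)$ by a map with Lipschitz constant at most $\varepsilon$. Here $|\ln|\alpha_j||\le\varepsilon$ and $\|A_j\|\le e^{-2\chi}$.

The local stable manifold is a $C^1$ graph over the second factor. Its points contract in the charts by at least the factor $e^{-\chi}$ per step. Let $W(a)$ be the part over the ball of radius $1/(4K_0)$. This gives a).

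The maps in the charts are $e^{2\varepsilon}$-Lipschitz. With $K:=2K_0^2$, the orbits in b) therefore stay in the charts up to time $m$, and the upper bound follows. Let $e$ be the direction of the first factor under $\Phi_0$. For small $\varepsilon$, the cone in which the first component of a difference dominates the second is invariant. Differences in this cone shrink by at most the factor $e^{-3\varepsilon}$ per step. This gives the lower bound.

If c) fails for some $j$, then a) gives $|f^ia-f^{i+j}a|\to0$ as $i\to\infty$. For a recurrent point this implies $f^ja=a$. Almost every point is recurrent and nonperiodic, which proves c). Statement d) is Lusin's theorem. ∎

**Proof of Lemma VI.2.** Choose $l$ such that $\omega_2(Dg^l)\le1/200$ on $U$ for all $g\in\mathcal N$. Choose $\Lambda\ge1$ with $\|Dg^l\|\le\Lambda$, and put $\delta:=1/(200\Lambda)$. There is $\varrho_0>0$ such that, on balls of radius $\varrho\le\varrho_0$ centered in $U$, the map $g^l$ differs from its linearization by at most $\delta\varrho$.

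Take such a ball. Let $\sigma_1,\sigma_2$ be the two largest singular values of $Dg^l$ at its center, and put $\theta:=\max(\sigma_2,\delta)$. Then $\sigma_1\theta\le1/200$ and $\theta^2\le1/200$.

The image of the ball's intersection with $U$ lies within $2\theta\varrho$ of a segment of length $2\sigma_1\varrho$. It is therefore covered by at most $\sigma_1/\theta+1$ balls of radius $6\theta\varrho$ centered in $U$. Their radii lie in $[6\delta\varrho,\varrho]$. The sum of their squared radii is at most
$$36(\sigma_1\theta+\theta^2)\varrho^2<\varrho^2/2.$$

Start from a finite cover of $U$ by balls of radius $\varrho_0$, and apply this step $j$ times. We obtain a cover of $g^{lj}(U)$ with $\sum r_i^2\le C2^{-j}$ and $r_i\ge\varrho_0(6\delta)^j$. Taking $j=(M+1)N$ proves the lemma. ∎
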